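\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,framed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\des}{\mathsf{des}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\imv}{\mathsf{imv}}
\newcommand{\hit}{\mathsf{hit}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\Rl}{\mathsf{Rlwmin}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\SM}{\mathfrak{S}_M}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\Large\bf Sharp refinements of Euler--Mahonian statistics\\[3pt]
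for multipermutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Denert's statistic is to the excedance number what the major index is to the
descent number. Huang, Wen and Yan proved that the gap-level versions
$(g\exc_\ell,g\den_h)$ and $(g\des_\ell,g\maj_\ell)$ are equidistributed over
multipermutations when $1\le h\le g+\ell$. We find the exact range. For each
multiset on $n$ distinct letters, the equidistribution holds if and only if
$\min\{h,n+1\}\le g+\max\{\ell,2\}$, and it then survives fixing the multiset of
weak right-to-left minima. We also determine all multisets over which
$(g\exc_\ell,g\den_h)$ is $r$-Euler--Mahonian for $r=g+\ell-1$. Both results come
from a theorem in which gaps and levels are replaced by arbitrary threshold
functions. The refined equidistributions are proved by two bijections. The
converses rest on a covariance inequality. Its equality case classifies the
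$r$-Euler--Mahonian pairs formed by the hit number of an arbitrary board and a
Mahonian statistic from a large class that contains $\inv$, $\maj$ and $\den$.

\section{Introduction}

Throughout, $M=\{1^{k_1},2^{k_2},\ldots,n^{k_n}\}$ is a multiset with all
$k_a\ge1$, and $x_1\le x_2\le\cdots\le x_m$ are its elements. We write $\SM$ for
the set of multipermutations of $M$, and put $[n]=\{1,\ldots,n\}$ and
$K_a=k_1+\cdots+k_a$. The symbol $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.
For tuples of statistics, $\sim$ denotes equidistribution over $\SM$.

Let $w=w_1w_2\cdots w_m\in\SM$. The indices $i<m$ with $w_i>w_{i+1}$ are the
\emph{descents} of $w$; their number is $\des(w)$ and their sum is $\maj(w)$. The
number of pairs $i<j$ with $w_i>w_j$ is $\inv(w)$, and the number with
$w_i\ge w_j$ is $\imv(w)$. MacMahon \cite{Mac} proved that $\maj\sim\inv$, and
statistics with this distribution are called \emph{Mahonian}. A letter $w_i$ is a
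\emph{weak right-to-left minimum} if no smaller letter stands to its right. The
multiset of such letters is $\Rl(w)$.

Fix $g,\ell,h\ge1$. The following statistics were studied by Liu \cite{Liu1} for
permutations and extended to $\SM$ by Huang, Wen and Yan \cite{HWY}. Let $Y$ be the
set of indices $i<m$ with $w_i\ge w_{i+1}+g$ and $w_{i+1}\ge\ell$. Then
$g\des_\ell(w)=|Y|$ and
\[
g\maj_\ell(w)=\sum_{i\in Y}i+
\bigl|\{(i,j): i<j,\ w_i>w_j,\ \text{and }(w_j<\ell\text{ or }w_i<w_j+g)\}\bigr|.
\]
Next, $g\exc_\ell(w)=|\{i: w_i\ge x_i+g,\ x_i\ge\ell\}|$. Finally, let $X$ be the
set of indices $i$ with $w_i\ge x_i+g$ and $w_i\ge h$. Let $w_X$ and $w_{X^c}$ be
the subwords of $w$ on $X$ and on its complement. Then
\[
g\den_h(w)=\sum_{i\in X}\bigl(i+|\{j: w_i-g<x_j<w_i\}|\bigr)
+\imv(w_X)+\inv(w_{X^c}).
\]
A parameter equal to $1$ is omitted from the notation. For example, $w=423121$ has
$\des_2(w)=\exc_2(w)=1$, $\maj_2(w)=1+7=8$ and
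$\den_3(w)=(1+3)+\imv(43)+\inv(2121)=8$.

The pair $(r\des,r\maj)$ is due to Rawlings \cite{Raw1,Raw2}, and a pair
equidistributed with it is called \emph{$r$-Euler--Mahonian}. Denert \cite{Den}
conjectured that
\begin{equation}\label{eq:denert}
(\exc,\den)\sim(\des,\maj)
\end{equation}
for permutations. Foata and Zeilberger \cite{FZ} proved this, and Han \cite{Han}
extended it to multipermutations. For permutations, a series of papers
\cite{Liu1,HLY1,HY,Liu2} established that $(g\exc_\ell,g\den_h)$ is
$(g+\ell-1)$-Euler--Mahonian whenever $h\le g+\ell$. For multipermutations, Huang,
Lin and Yan \cite{HLY2} proved
\begin{equation}\label{eq:rgap}
(r\exc,r\den)\sim(r\des,r\maj).
\end{equation}
The next theorem contains all of these results.

\begin{theorem}[Huang--Wen--Yan \cite{HWY}]\label{th:HWY}
If $1\le h\le g+\ell$, then $(g\exc_\ell,g\den_h)\sim(g\des_\ell,g\maj_\ell)$. If
moreover $k_1=\cdots=k_n$, then these pairs are $(g+\ell-1)$-Euler--Mahonian.
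\end{theorem}

More recently, Liu \cite{Liu3} showed that \eqref{eq:denert} and \eqref{eq:rgap}
remain true when $\Rl$ is appended to both sides. Our first result gives that
refinement for all the parameters in Theorem~\ref{th:HWY}, and finds the exact
range of $h$ for each individual multiset.

\begin{theorem}\label{th:range}
For every $M$ and all $g,\ell,h\ge1$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $(g\exc_\ell,g\den_h)\sim(g\des_\ell,g\maj_\ell)$;
\item[\rm(ii)] $(g\exc_\ell,g\den_h,\Rl)\sim(g\des_\ell,g\maj_\ell,\Rl)$;
\item[\rm(iii)] the parameters satisfy
\begin{equation}\label{eq:range}
\min\{h,n+1\}\le g+\max\{\ell,2\}.
\end{equation}
\end{enumerate}
\end{theorem}

On the evidence of small examples, Liu \cite{Liu2} remarked that the bound
$h\le g+\ell$ is tight for permutations. Theorem~\ref{th:range} proves this when
$\ell\ge2$ and $n\ge g+\ell$. When $\ell=1$, the value $h=g+2$ is allowed as well.
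For permutations $g\den_{g+2}$ is simply equal to $g\den$, but for
multipermutations it is a different statistic; for instance, $\den(1213)=2$ and
$\den_3(1213)=1$. Table~\ref{tab} shows that for $M=\{1^2,2,3\}$ and $g=\ell=1$,
statement (ii) holds with $h=3$, while (i) fails with $h=4$.

\begin{table}[htb]
\centering\small
\caption{The multipermutations of $\{1^2,2,3\}$, grouped by $\Rl$.}\label{tab}
\medskip
\begin{tabular}{ccccc}
\toprule
$w$ & $\Rl$ & $(\des,\maj)$ & $(\exc,\den_3)$ & $(\exc,\den_4)$\\
\midrule
1123 & $\{1,1,2,3\}$ & (0,0) & (0,0) & (0,0)\\
\midrule
1132 & $\{1,1,2\}$ & (1,3) & (1,3) & (1,1)\\
1312 & & (1,2) & (1,2) & (1,2)\\
3112 & & (1,1) & (1,1) & (1,3)\\
\midrule
1213 & $\{1,1,3\}$ & (1,2) & (1,1) & (1,1)\\
2113 & & (1,1) & (1,2) & (1,2)\\
\midrule
1231 & $\{1,1\}$ & (1,3) & (2,4) & (2,2)\\
1321 & & (2,5) & (1,3) & (1,3)\\
2131 & & (2,4) & (2,5) & (2,3)\\
2311 & & (1,2) & (2,4) & (2,4)\\
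3121 & & (2,4) & (1,2) & (1,4)\\
3211 & & (2,3) & (2,3) & (2,5)\\
\bottomrule
\end{tabular}
\end{table}

The hypothesis $k_1=\cdots=k_n$ in Theorem~\ref{th:HWY} can also be replaced by an
exact criterion.

\begin{theorem}\label{th:rEM}
Let $r=g+\ell-1$. For $r<a\le n$, put $c_a=K_{\ell-1}+K_{a-1}-K_{a-g}$ and
$c'_a=K_{a-1}-K_{a-r}$.
\begin{enumerate}
\item[\rm(i)] The pair $(g\exc_\ell,g\den_h)$ is $r$-Euler--Mahonian over $\SM$ if
and only if \eqref{eq:range} holds and, as multisets,
\begin{equation}\label{eq:intervals}
\biguplus_{r<a\le n}\{c_a+1,\ldots,c_a+k_a\}
=\biguplus_{r<a\le n}\{c'_a+1,\ldots,c'_a+k_a\}.
\end{equation}
\item[\rm(ii)] We have $(g\exc_\ell,g\den_h,\Rl)\sim(r\des,r\maj,\Rl)$ if and only
if \eqref{eq:range} holds and
\begin{equation}\label{eq:periodic}
k_i=k_{i+\ell-1}\qquad\text{for }1\le i\le n-r.
\end{equation}
\end{enumerate}
When $g=1$, conditions \eqref{eq:intervals} and \eqref{eq:periodic} are equivalent.
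\end{theorem}

In general \eqref{eq:intervals} is weaker than \eqref{eq:periodic}. For $g=\ell=2$
and $M=\{1^2,2,3^3,4^2,5^2\}$ we have $(c_4,c_5)=(5,4)$ and $(c'_4,c'_5)=(4,5)$, so
\eqref{eq:intervals} holds although $k_1\ne k_2$.

Both theorems are special cases of a result on arbitrary thresholds. For
$2\le v\le n+1$, let $\prec_v$ be the total order on $[n]$ given by
\[
v\prec_v v+1\prec_v\cdots\prec_v n\prec_v 1\prec_v\cdots\prec_v v-1 .
\]
In particular, $\prec_{n+1}$ is the usual order.

\begin{definition}
A \emph{threshold function} is a map $\tau:[n]\to[n+1]$ with $\tau(a)>a$ for all
$a$. It need not be monotone. For $w\in\SM$, set
\begin{align*}
\des_\tau(w)&=|\{i<m: w_i\ge\tau(w_{i+1})\}|,\\
\maj_\tau(w)&=\sum_{i<m}i\,\chi\bigl(w_i\ge\tau(w_{i+1})\bigr)
 +|\{(i,j): i<j,\ w_j<w_i<\tau(w_j)\}|,\\
\exc_\tau(w)&=|\{j: w_j\ge\tau(x_j)\}|,\\
\den_\tau(w)&=|\{(i,j): i<j,\ w_i\succ_{\tau(x_j)}w_j\}|.
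\end{align*}
Let $\lambda(\tau)$ be the largest $a$ with $\tau(1)=\cdots=\tau(a)$. Put
$c_\tau(a)=|\{j: x_j<a<\tau(x_j)\}|$, and let $C_\tau$ be the multiset
$\biguplus_{a\in[n]}\{c_\tau(a)+1,\ldots,c_\tau(a)+k_a\}$.
\end{definition}

Kasraoui \cite{Kas} showed that, up to reordering the alphabet, the statistics
$\maj_\tau$ are exactly the ``maj-inv'' statistics that are Mahonian on every
multiset. For permutations, Li and Zheng \cite{LZ} recently found the distribution
of $(\des_\tau,\maj_\tau)$ and showed that $C_\tau$ is a complete invariant for it.
We treat all multisets and supply the excedance side. Write
$[u]_q=(1-q^u)/(1-q)$ for any integer $u$, $[k]_q!=[1]_q\cdots[k]_q$ and
$(t;q)_e=(1-t)(1-tq)\cdots(1-tq^{e-1})$, and let ${u\brack k}$ be the $q$-binomial
coefficient.

\begin{theorem}\label{th:threshold}
Let $\rho,\sigma,\tau$ be threshold functions. Then
\begin{equation}\label{eq:product}
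\sum_{w\in\SM}t^{\exc_\tau(w)}q^{\den_\tau(w)}
=\sum_{w\in\SM}t^{\des_\tau(w)}q^{\maj_\tau(w)}
=(t;q)_{m+1}\sum_{s\ge0}t^s\prod_{a=1}^n{s+c_\tau(a)+k_a\brack k_a}.
\end{equation}
Moreover, consider the condition
\begin{equation}\label{eq:tail}
\sigma(a)=\tau(a)\qquad\text{for all }a>\lambda(\tau).
\end{equation}
\begin{enumerate}
\item[\rm(i)] $(\exc_\tau,\den_\sigma)\sim(\des_\rho,\maj_\rho)$ if and only if
\eqref{eq:tail} holds and $C_\tau=C_\rho$.
\item[\rm(ii)] $(\exc_\tau,\den_\sigma,\Rl)\sim(\des_\rho,\maj_\rho,\Rl)$ if and
only if \eqref{eq:tail} holds and $c_\tau=c_\rho$.
\end{enumerate}
\end{theorem}

Our last result explains the restriction \eqref{eq:tail}. It applies to a much
wider family of pairs.

A \emph{board} is any sequence $A=(A_1,\ldots,A_m)$ of subsets of $[n]$, and
$\hit_A(w)=|\{j: w_j\in A_j\}|$. We call $A$ a \emph{Ferrers board} if any two of
its sets are comparable under inclusion. In that case, let $b_1\le\cdots\le b_m$ be
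the numbers $|\{j: x_i\in A_j\}|$, $i\in[m]$, in increasing order, and put
\[
H_A(t,q)=\frac{(t;q)_{m+1}}{[k_1]_q!\cdots[k_n]_q!}
\sum_{s\ge0}t^s\prod_{i=1}^m[s+i-b_i]_q .
\]
Up to normalization, this is the $q$-hit polynomial of Garsia and Remmel \cite{GR}.

\begin{definition}
A \emph{scan} $S$ is a rule for reading the letters of $w\in\SM$ one at a time. At
each step it chooses an unread position $p$ and a total order $\prec$ on $[n]$. The
choice may depend on the positions and letters read so far, and on nothing else.
The step then reads $w_p$ and scores the number of unread positions $i$ with
$w_i\succ w_p$. The total score is $\st_S(w)$.

The scan is \emph{compatible} with a board $A$ if the following holds at every step
that can occur, before $w_p$ is read. For each unread position $i\ne p$ and any
letters $a\prec b$ that both have an unread copy,
\begin{equation}\label{eq:compatible}
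\bigl(\chi(b\in A_i)-\chi(b\in A_p)\bigr)
-\bigl(\chi(a\in A_i)-\chi(a\in A_p)\bigr)\in\{0,1\}.
\end{equation}
\end{definition}

Every $\st_S$ is Mahonian, by the $q$-multinomial recurrence. Scans from right to
left already produce $\inv$, every $\den_\tau$, and every $\maj_\tau$ (see
Lemma~\ref{lem:identify}).

\begin{theorem}\label{th:scan}
Let $A$ be any board and $S$ any scan. For the uniform distribution on $\SM$,
\begin{equation}\label{eq:cov}
2\Cov(\hit_A,\st_S)\le m\Var(\hit_A).
\end{equation}
With $F=\sum_{w\in\SM}t^{\hit_A(w)}q^{\st_S(w)}$, the following are equivalent:
\begin{enumerate}
\item[\rm(a)] equality holds in \eqref{eq:cov};
\item[\rm(b)] $S$ is compatible with $A$;
\item[\rm(c)] $A$ is a Ferrers board and $F=H_A$;
\item[\rm(d)] $F=H_B$ for some Ferrers board $B$.
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:product} has the form $H_B$. Hence $(\hit_A,\st_S)$ is
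$r$-Euler--Mahonian if and only if $S$ is compatible with $A$ and the multiset
$\{i-b_i: i\in[m]\}$ equals $C_\rho$, where $\rho(a)=\min\{a+r,n+1\}$.

\begin{remark}
The description of $\den$ by cyclic orders and the exchange in Subsection~2.1 are
due to Han \cite{Han}; see also Foata and Han \cite{FH}. Our map $\Phi^{\maj}_\tau$
adapts Han's transformation to thresholds. Dworkin \cite{Dwo} and Haglund
\cite{Hag} gave particular statistics for $q$-hit polynomials and derived
\eqref{eq:denert} from them, so the implication (b)$\Rightarrow$(c) is in the
spirit of their work. The equality of the multisets $\{i-b_i\}$ is the classical
test for rook equivalence \cite{GJW}. To our knowledge, the inequality
\eqref{eq:cov} and the converses it yields are new. Its proof uses the
random-transposition computation familiar from Stein's method \cite{Stein}.
\end{remark}

\section{Proofs}

We first put both sides of \eqref{eq:product} in a common form. For a sequence
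$\theta=(\theta_1,\ldots,\theta_m)$ with entries in $\{2,\ldots,n+1\}$, let
\[
\EE(\theta,w)=|\{j: w_j\ge\theta_j\}|,\qquad
\DD(\theta,w)=|\{(i,j): i<j,\ w_i\succ_{\theta_j}w_j\}|.
\]
The sequence $\tau(x)=(\tau(x_1),\ldots,\tau(x_m))$ gives $\exc_\tau$ and
$\den_\tau$. We also set
\begin{equation}\label{eq:beta}
\beta_\tau(a)=|\{j:\tau(x_j)\le a\}|=K_{a-1}-c_\tau(a).
\end{equation}

\begin{lemma}\label{lem:identify}
{\rm(i)} If $\theta=(\tau(w_2),\ldots,\tau(w_m),n+1)$, then
$\EE(\theta,w)=\des_\tau(w)$ and $\DD(\theta,w)=\maj_\tau(w)$.

{\rm(ii)} If the threshold function $\sigma$ is weakly increasing and
$X=\{i: w_i\ge\sigma(x_i)\}$, then
\[
\den_\sigma(w)=\sum_{i\in X}\bigl(i+c_\sigma(w_i)\bigr)+\imv(w_X)+\inv(w_{X^c}).
\]
\end{lemma}

\begin{proof}
Distinguishing on which side of $v$ the letters $a$ and $c$ lie, we find
\begin{equation}\label{eq:cyclic}
\chi(c\succ_v a)=\chi(c>a)+\chi(a\ge v)-\chi(c\ge v).
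\end{equation}
Summing over pairs of positions gives
\begin{equation}\label{eq:closed}
\DD(\theta,w)=\inv(w)+\sum_{j:\,w_j\ge\theta_j}(j-1)
-|\{(i,j): i<j,\ w_i\ge\theta_j\}|.
\end{equation}

(i) The claim about $\EE$ is immediate. The last set in \eqref{eq:closed} has
$|\{(i,j): i<j,\ w_i\ge\tau(w_j)\}|-\des_\tau(w)$ elements, and substituting this
gives $\maj_\tau(w)$.

(ii) Here $\theta=\sigma(x)$ is weakly increasing. A pair in the last set of
\eqref{eq:closed} therefore has $i\in X$, and each $i\in X$ starts
$\beta_\sigma(w_i)-i$ such pairs. If $i<j$, $i\notin X$ and $j\in X$, then
$w_i<w_j$. So the inversions starting outside $X$ are those of $w_{X^c}$. The
number of inversions starting at $i\in X$ is
\[
K_{w_i-1}-(i-1)+|\{j<i: w_j\ge w_i\}|.
\]
Every $j$ in the last set lies in $X$, so these sets have total size $\imv(w_X)$.
Now combine \eqref{eq:closed} with \eqref{eq:beta}.
\end{proof}

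The refined equidistributions come from two bijections.

\begin{theorem}\label{th:Phiden}
If \eqref{eq:tail} holds and $c_\tau=c_\rho$, there is a bijection $\Phi^{\den}$ of
$\SM$ such that
\[
(\exc_\tau,\den_\sigma,\Rl)(w)=(\exc_\rho,\den_\rho,\Rl)\bigl(\Phi^{\den}(w)\bigr).
\]
\end{theorem}

\begin{theorem}\label{th:Phimaj}
For every threshold function $\tau$, there is a bijection $\Phi^{\maj}_\tau$ of
$\SM$ such that
\[
(\exc_\tau,\den_\tau,\Rl)(w)=(\des_\tau,\maj_\tau,\Rl)\bigl(\Phi^{\maj}_\tau(w)\bigr).
\]
\end{theorem}

We now deduce the other results from these two theorems and Theorem~\ref{th:scan}.

\medskip
\noindent{\bf Proof of Theorem \ref{th:threshold}.}
Let $A^\tau$ be the Ferrers board with sets $\{a\in[n]: a\ge\tau(x_j)\}$. Let
$S^\sigma$ be the scan that reads from right to left and uses
$\prec_{\sigma(x_j)}$ at position $j$. Their statistics are $\exc_\tau$ and
$\den_\sigma$. We claim that $S^\sigma$ is compatible with $A^\tau$ if and only if
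\eqref{eq:tail} holds.

When the scan arrives at a position $j\ge2$, any two distinct letters may still be
unread. So compatibility means that for all $i<j$, with $u=\tau(x_i)$ and
$v=\tau(x_j)$, the function $a\mapsto\chi(a\ge u)-\chi(a\ge v)$ is weakly
increasing along $\prec_{\sigma(x_j)}$. This is no condition if $u=v$. If $u<v$, it
says that $\{u,\ldots,v-1\}$ is a final segment of that order. If $u>v$, it says
that $\{v,\ldots,u-1\}$ is an initial segment. These intervals are nonempty and
miss the letter $1$, so in both cases the condition is $\sigma(x_j)=v$. An index
$i<j$ with $u\ne v$ exists exactly when $x_j>\lambda(\tau)$. This proves the claim.

For $A^\tau$ we have $b_i=\beta_\tau(x_i)$. By \eqref{eq:beta}, the numbers $i-b_i$
form the multiset $C_\tau$, and so $H_{A^\tau}$ is the right side of
\eqref{eq:product}. Thus \eqref{eq:product} follows from the claim with
$\sigma=\tau$, Theorem~\ref{th:scan} and Theorem~\ref{th:Phimaj}.

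(i) The distribution of $(\des_\rho,\maj_\rho)$ is $H_{A^\rho}$. By the claim and
Theorem~\ref{th:scan}, the pair $(\exc_\tau,\den_\sigma)$ has this distribution if
and only if \eqref{eq:tail} holds and $H_{A^\tau}=H_{A^\rho}$. The last equality
clearly follows from $C_\tau=C_\rho$. Conversely, at $q=1$ it gives
$\prod_{c\in C_\tau}(s+c)=\prod_{c\in C_\rho}(s+c)$ for all $s\ge0$, whence
$C_\tau=C_\rho$.

(ii) For sufficiency, use $\Phi^{\maj}_\rho\circ\Phi^{\den}$. Now suppose that the
triples are equidistributed. Then \eqref{eq:tail} holds by (i), and
$(\exc_\tau,\Rl)\sim(\exc_\rho,\Rl)$ by Theorem~\ref{th:Phimaj}. Fix $a\in[n]$. The
words for which $\Rl$ contains all copies of all letters greater than $a$ are
exactly the words ending in $(a+1)^{k_{a+1}}\cdots n^{k_n}$. The mean of
$\exc_\tau$ over these words is $K_a^{-1}\sum_{b\le a}k_b\beta_\tau(b)$, and
likewise for $\rho$. The two means agree for every $a$. Hence
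$\beta_\tau=\beta_\rho$, that is, $c_\tau=c_\rho$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:range}.}
Take
\begin{equation}\label{eq:special}
\tau(a)=\begin{cases}n+1,&a<\ell,\\ \min\{a+g,n+1\},&a\ge\ell,\end{cases}
\qquad \sigma(a)=\min\bigl\{\max\{a+g,h\},\,n+1\bigr\}.
\end{equation}
Then $\des_\tau$, $\maj_\tau$ and $\exc_\tau$ are $g\des_\ell$, $g\maj_\ell$ and
$g\exc_\ell$. For a letter $a\ge h$ we have $c_\sigma(a)=|\{j: a-g<x_j<a\}|$, so
$\den_\sigma=g\den_h$ by Lemma~\ref{lem:identify}(ii). By
Theorem~\ref{th:threshold} with $\rho=\tau$, it suffices to show that
\eqref{eq:tail} is equivalent to \eqref{eq:range}.

If $n<g+\ell$, then $\tau$ is constant and both conditions hold. Suppose that
$n\ge g+\ell$, and put $L=\max\{\ell,2\}$. Then $L\le n$, $\tau(L)=g+L$ and
$\lambda(\tau)=L-1$. For $a\ge L$, the function $\tau$ is weakly increasing and
$\sigma(a)=\max\{\tau(a),\min\{h,n+1\}\}$. So \eqref{eq:tail} holds if and only if
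$\min\{h,n+1\}\le\tau(L)=g+L$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:rEM}.}
Apply Theorem~\ref{th:threshold} with \eqref{eq:special} and
$\rho(a)=\min\{a+r,n+1\}$. For $a\le r$ we have $c_\tau(a)=c_\rho(a)=K_{a-1}$. For
$a>r$ we have $c_\tau(a)=c_a$ and $c_\rho(a)=c'_a$. Thus $C_\tau=C_\rho$ is
equivalent to \eqref{eq:intervals}. Since
$c_a-c'_a=\sum_{i=1}^{a-r}(k_i-k_{i+\ell-1})$, the condition $c_\tau=c_\rho$ is
equivalent to \eqref{eq:periodic}. This proves (i) and (ii), and shows that
\eqref{eq:periodic} implies \eqref{eq:intervals}.

Finally, let $g=1$ and $n>r$, and assume \eqref{eq:intervals}. Every $c_a$ equals
$K_{\ell-1}$. So the least element on the left is $K_{\ell-1}+1$, with multiplicity
$n-r$. Each of the $n-r$ intervals on the right must then begin with this element.
Hence $c'_a=c_a$ for all $a>r$, which is \eqref{eq:periodic}. \qed

\medskip
Three theorems remain to be proved. Subsection~2.1 sets up a local exchange, from
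which Subsection~2.2 builds the two bijections. Subsection~2.3 proves
Theorem~\ref{th:scan} and is independent of the other two subsections.

\subsection{Introducing the exchange map}

\begin{framed}
\begin{center}{\bf The map $\phi_p:(\theta,w)\mapsto(\theta',w')$, for $1\le p<m$}
\end{center}
Let $u=\theta_p$, $v=\theta_{p+1}$ and $J=\{c:\min\{u,v\}\le c<\max\{u,v\}\}$.
Obtain $\theta'$ from $\theta$ by switching $\theta_p$ and $\theta_{p+1}$. If
exactly one of $w_p,w_{p+1}$ lies in $J$, obtain $w'$ from $w$ by switching these
two letters. Otherwise let $w'=w$.
\end{framed}

For fixed $\theta$, the map $w\mapsto w'$ is an involution of $\SM$.

\begin{lemma}\label{lem:exchange}
The map $\phi_p$ preserves $\EE$ and $\DD$. It also preserves $\Rl$ under either of
the following hypotheses:
\begin{enumerate}
\item[\rm(1)] $u$ and $v$ both exceed one of the letters $w_{p+2},\ldots,w_m$;
\item[\rm(2)] $u$ and $v$ both exceed $x_{p+1}$.
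\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=w_p$ and $b=w_{p+1}$. For every letter $c$ we have
\begin{equation}\label{eq:J}
\chi(c\ge u)-\chi(c\ge v)=\pm\chi(c\in J),
\end{equation}
with a sign that does not depend on $c$. If $a$ and $b$ are switched, each keeps
its threshold. If they are not, then \eqref{eq:J} gives
$\chi(a\ge u)+\chi(b\ge v)=\chi(a\ge v)+\chi(b\ge u)$. In both cases $\EE$ is
preserved.

The contribution to $\DD$ of the pairs $(i,j)$ with $j\notin\{p,p+1\}$ does not
change. For $i<p$ and $c=w_i$, formula \eqref{eq:cyclic} shows that the pairs
$(i,p)$ and $(i,p+1)$ together contribute
\[
\chi(c>a)+\chi(c>b)-\chi(c\ge u)-\chi(c\ge v)+\bigl(\chi(a\ge u)+\chi(b\ge v)\bigr).
\]
This is unchanged, since $\EE$ is. It remains to consider $(p,p+1)$. By
\eqref{eq:cyclic} and \eqref{eq:J}, the orders $\prec_u$ and $\prec_v$ compare $a$
and $b$ in opposite ways exactly when the two letters are switched. Hence
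$\chi(a\succ_v b)=\chi(w'_p\succ_u w'_{p+1})$, and $\DD$ is preserved.

For the last assertion, we may assume that the letters are switched. One of them,
say $c$, is then at least $\min\{u,v\}$. We claim that $c$ exceeds some letter to
the right of position $p+1$. Under (1) this is clear. Under (2), at least $p+1$
letters of $w$ are at most $x_{p+1}$. As $c>x_{p+1}$, they cannot all lie in the
first $p+1$ positions, and the claim follows. So $c$ is not a weak right-to-left
minimum in either word, and its position has no effect on whether the other
switched letter is one. Every remaining letter has the same multiset of letters to
its right in $w$ and in $w'$.
\end{proof}

\subsection{Finishing the proofs of Theorems \ref{th:Phiden} and \ref{th:Phimaj}}

Call $\theta$ \emph{proper} if $\theta_j>x_j$ for all $j$. The sequences
$\rho(x)$, $\sigma(x)$ and $\tau(x)$ are proper. Let $P=K_{\lambda(\tau)}$.

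\begin{framed}
\begin{center}{\bf The map $\Phi^{\den}$}\end{center}
Let $\theta$ be proper, and start from $(\theta,w)$.

(A) For $j=1,\ldots,P$ in turn, apply $\phi_{j-1},\ldots,\phi_1$ to bring the
$j$-th threshold to the front, and then replace it by $n+1$. Call the final word
$\Psi_\theta(w)$.

(B) Starting again from $(\theta,w)$, apply $\phi_p$ at the first $p$ with
$\theta_p>\theta_{p+1}$, and repeat until the thresholds are weakly increasing.
Call the final word $\Omega_\theta(w)$.

Set $\Phi^{\den}=\Omega_{\rho(x)}^{-1}\circ\Omega_{\tau(x)}\circ
\Psi_{\tau(x)}^{-1}\circ\Psi_{\sigma(x)}$.
\end{framed}

\noindent{\bf Proof of Theorem \ref{th:Phiden}.}
In (A) and (B), the sequence of exchanges depends only on $\theta$. So
$\Psi_\theta$ and $\Omega_\theta$ are bijections.

In round $j$ of (A), the exchange $\phi_p$ involves the thresholds $n+1$ and
$\theta_j>x_j\ge x_{p+1}$, so hypothesis (2) of Lemma~\ref{lem:exchange} holds.
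Changing the first threshold has no effect on $\DD$. Hence $\Psi_\theta$ preserves
$\Rl$, moves only the first $P$ letters, and satisfies
\[
\DD(\theta,w)=\DD\bigl((n+1,\ldots,n+1,\theta_{P+1},\ldots,\theta_m),
\Psi_\theta(w)\bigr).
\]
By \eqref{eq:tail}, the sequences $\sigma(x)$ and $\tau(x)$ agree after position
$P$. Therefore $\Psi_{\tau(x)}^{-1}\circ\Psi_{\sigma(x)}$ carries $\den_\sigma$ to
$\den_\tau$. It preserves $\exc_\tau$, because $\tau(x_j)$ is constant for
$j\le P$.

In (B), if $\theta$ is proper and $\theta_p>\theta_{p+1}$, then both thresholds
exceed $x_{p+1}$. So the exchange preserves $\EE$, $\DD$ and $\Rl$, and the new
sequence is again proper. By \eqref{eq:beta}, the hypothesis $c_\tau=c_\rho$ says
that $\tau(x)$ and $\rho(x)$ have the same increasing rearrangement. Hence
$\Omega_{\rho(x)}^{-1}\circ\Omega_{\tau(x)}$ carries $(\exc_\tau,\den_\tau,\Rl)$ to
$(\exc_\rho,\den_\rho,\Rl)$. \qed

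\medskip
For the second bijection, let $j\in[m]$ and let $y_1\le\cdots\le y_j$ be the
letters $w_1,\ldots,w_j$ in increasing order. Put
\[
\theta^{(j)}(w)=\bigl(\tau(y_1),\ldots,\tau(y_{j-1}),
\tau(w_{j+1}),\ldots,\tau(w_m),n+1\bigr).
\]
Since $\tau(n)=n+1$, we have $\theta^{(m)}(w)=\tau(x)$. At the other end,
$\theta^{(1)}(w)$ is the sequence in Lemma~\ref{lem:identify}(i).

\begin{framed}
\begin{center}{\bf The map $\Phi^{\maj}_\tau$}\end{center}
For $j=m,m-1,\ldots,2$ in turn, treat the current word $w$ as follows. Let $i$ be
the largest index with $y_i=w_j$. If $i\ge j-1$, leave $w$ unchanged. Otherwise
apply $\phi_i,\phi_{i+1},\ldots,\phi_{j-2}$ to $(\theta^{(j)}(w),w)$ and keep the
resulting word. The word obtained at the end is the image under
$\Phi^{\maj}_\tau$.
\end{framed}

For example, let $(\tau(1),\ldots,\tau(4))=(4,3,5,5)$ and $w=423121$, so that
$(\exc_\tau,\den_\tau)(w)=(2,9)$. Round $j=6$ gives $432121$, round $j=4$ gives
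$324121$, and the other rounds leave the word unchanged. Indeed
$(\des_\tau,\maj_\tau)(324121)=(2,9)$, and both words have $\Rl=\{1,1\}$.

\medskip
\noindent{\bf Proof of Theorem \ref{th:Phimaj}.}
Fix $j\ge2$ and a suffix $w_j\cdots w_m$, and let $W$ be the set of words in $\SM$
with this suffix. The sequences $\theta^{(j)}$ and $\theta^{(j-1)}$ and the index
$i$ are constant on $W$. It suffices to show that round $j$ is a bijection of $W$
which preserves $\Rl$ and carries the values of $\EE$ and $\DD$ for $\theta^{(j)}$
to their values for $\theta^{(j-1)}$.

Suppose that $i=j$. The two sequences can then differ only at position $j-1$, where
they have $\tau(y_{j-1})$ and $\tau(y_j)$. Both numbers exceed all of
$w_1,\ldots,w_{j-1}$. So the two sequences give the same $\EE$ and $\DD$.

Suppose that $i<j$. Then $\theta^{(j-1)}$ arises from $\theta^{(j)}$ by moving the
entry $\tau(y_i)=\tau(w_j)$ from position $i$ to position $j-1$. This is what
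$\phi_i,\ldots,\phi_{j-2}$ do. These exchanges move only letters in the first $j-1$
positions, so they permute $W$. Every threshold involved has the form $\tau(y_p)$
with $p\ge i$, and hence exceeds $w_j$. Thus Lemma~\ref{lem:exchange} applies with
hypothesis (1). \qed

\subsection{Proof of Theorem \ref{th:scan}}

We begin with the inequality and its equality case.

\begin{lemma}\label{lem:cov}
Inequality \eqref{eq:cov} holds, with equality if and only if $S$ is compatible
with $A$.
\end{lemma}

\begin{proof}
Let $\pi$ range over the unordered pairs of distinct positions, and let $w^\pi$ be
$w$ with the letters in these two positions switched. The scan behaves identically
on $w$ and $w^\pi$ until it reads a position of $\pi$. So the first position
$p\in\pi$ to be read, and the order $\prec$ used at that step, are the same for both
words. Let $i$ be the other position of $\pi$, and put
\[
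\varepsilon_\pi(w)=\chi(w_i\succ w_p)-\chi(w_i\prec w_p),\qquad
\delta_\pi(w)=\hit_A(w)-\hit_A(w^\pi).
\]
Both functions change sign under $w\mapsto w^\pi$. Any function $\xi$ with this
property satisfies
\begin{equation}\label{eq:swap}
\mathbb E[\xi]=0,\qquad
\mathbb E[\hit_A\cdot\xi]=\tfrac12\,\mathbb E[\delta_\pi\xi].
\end{equation}

The number of pairs $\pi$ carrying different letters does not depend on $w$. Hence
$2\,\st_S-\sum_\pi\varepsilon_\pi$ is constant, and \eqref{eq:swap} gives
\[
2\Cov(\hit_A,\st_S)=\tfrac12\sum_\pi\mathbb E[\delta_\pi\varepsilon_\pi].
\]
On the other hand,
\[
\sum_\pi\delta_\pi(w)=m\,\hit_A(w)-\sum_{i,j\in[m]}\chi(w_j\in A_i)
=m\bigl(\hit_A(w)-\mathbb E[\hit_A]\bigr).
\]
Multiplying by $\hit_A(w)$ and using \eqref{eq:swap}, we get
$m\Var(\hit_A)=\frac12\sum_\pi\mathbb E[\delta_\pi^2]$. Therefore
\[
m\Var(\hit_A)-2\Cov(\hit_A,\st_S)
=\tfrac12\sum_\pi\mathbb E\bigl[\delta_\pi(\delta_\pi-\varepsilon_\pi)\bigr].
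\]

Since $\delta_\pi$ is an integer and $|\varepsilon_\pi|\le1$, every term is
nonnegative. The sum vanishes exactly when
$\delta_\pi(w)\in\{0,\varepsilon_\pi(w)\}$ for all $\pi$ and $w$. This is automatic
if $w_i=w_p$, and by antisymmetry it suffices to require it when $w_p=a\prec b=w_i$.
In that case $\varepsilon_\pi(w)=1$, and $\delta_\pi(w)$ is the expression in
\eqref{eq:compatible}. Every step, position $i$ and pair $a\prec b$ in the
definition of compatibility arises in this way from some word.
\end{proof}

Next we need a recurrence. Let $(A_i)_{i\in I}$ be sets that are pairwise
comparable under inclusion, and let $N$ be a multiset of $e=|I|$ letters. List $N$
as $z_1,\ldots,z_e$ so that the numbers $b_j=|\{i\in I: z_j\in A_i\}|$ are weakly
increasing. Each $A_i$ then meets this list in a final segment. Define
\[
G_{I,N}(s)=\prod_{j=1}^e[s+j-b_j]_q,\qquad
T_{I,N}=(t;q)_{e+1}\sum_{s\ge0}t^sG_{I,N}(s).
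\]
Note that $T_{I,N}=1$ when $e=0$. We write $N-a$ for $N$ with one copy of $a$
removed, and $\mu_a$ for the multiplicity of $a$ in $N$.

\begin{lemma}\label{lem:rec}
Let $p\in I$, and put
$f(a)=\sum_{i\in I-p}\bigl(\chi(a\in A_i)-\chi(a\in A_p)\bigr)$. If $f$ is weakly
increasing on the letters of $N$ along a total order $\prec$, then
\begin{equation}\label{eq:rec}
T_{I,N}=\sum_{a:\,\mu_a>0}t^{\chi(a\in A_p)}\,
q^{\sum_{c\succ a}\mu_c}\,[\mu_a]_q\,T_{I-p,N-a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be such that $z_j\in A_p$ exactly when $j>\kappa$. Let
$d_j=b_j-\chi(j>\kappa)$ be the number of $i\in I-p$ with $z_j\in A_i$. Then
\[
0\le d_1\le\cdots\le d_e\le e-1,\qquad f(z_j)=d_j-(e-1)\chi(j>\kappa).
\]
Abbreviate $G=G_{I,N}$, and set
\[
G_j(s)=G_{I-p,N-z_j}(s)=\prod_{i<j}[s+i-d_i]_q\prod_{i>j}[s+i-1-d_i]_q,\qquad
R_j=t^{\chi(j>\kappa)}\,T_{I-p,N-z_j}.
\]
Choose a total order $\lhd$ on $[e]$ in which $z_i\prec z_j$ implies $i\lhd j$, and
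let $\rk(j)=|\{i: i\rhd j\}|$. The right side of \eqref{eq:rec} equals
$\sum_jq^{\rk(j)}R_j$.

\smallskip
\noindent{\bf Step 1:} $R_j$ depends only on $f(z_j)$.

Suppose that $j<j'$ and $f(z_j)=f(z_{j'})$. If $j'\le\kappa$ or $j>\kappa$, then
$d_j=d_{j'}$, and so $R_j=R_{j'}$. Otherwise $j\le\kappa<j'$, which forces $d_j=0$
and $d_{j'}=e-1$. In that case
\[
G_j(s)=[s]_q\prod_{i=2}^{e-1}[s+i-1-d_i]_q=G_{j'}(s-1).
\]
This vanishes at $s=0$, so again $R_j=R_{j'}$.

Consequently, $\sum_jq^{\rk(j)}R_j$ is the same for all orders $\lhd$ along which
$f(z_j)$ is weakly increasing. We may therefore assume that $\lhd$ is the order
$\kappa+1\lhd\cdots\lhd e\lhd1\lhd\cdots\lhd\kappa$.

\smallskip
\noindent{\bf Step 2:} the sum telescopes.

Put $u_i=s+i-b_i$, so that $s+i-d_i=u_i+\chi(i>\kappa)$. For $j\le\kappa$ as well
as for $j>\kappa$, the formula for $G_j$ becomes
\[
q^{\rk(j)}G_j\bigl(s-\chi(j>\kappa)\bigr)
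=\prod_{i\lhd j}[u_i]_q\prod_{i\rhd j}\bigl(q\,[u_i-1]_q\bigr).
\]
Multiply the right side by $[u_j]_q-q[u_j-1]_q=1$. Summing over all $j$, and then
over $j\le\kappa$ only, we obtain
\begin{align}
\sum_{j=1}^eq^{\rk(j)}G_j\bigl(s-\chi(j>\kappa)\bigr)&=G(s)-q^eG(s-1),
\label{eq:tel1}\\
\sum_{j=1}^\kappa q^{\rk(j)}G_j(s)&=G(s)-q^\kappa\prod_{i=1}^e[s+i-1-d_i]_q.
\label{eq:tel2}
\end{align}
The integers $i-1-d_i$ start at a value $\le0$, end at a value $\ge0$, and rise by
at most $1$ at each step. So one of them is $0$, and the product in \eqref{eq:tel2}
vanishes at $s=0$. Using \eqref{eq:tel2} for $s=0$ and \eqref{eq:tel1} for $s\ge1$,
we get
\[
(1-tq^e)\sum_{s\ge0}t^sG(s)
=\sum_{j=1}^eq^{\rk(j)}t^{\chi(j>\kappa)}\sum_{s\ge0}t^sG_j(s).
\]
Multiplication by $(t;q)_e$ gives \eqref{eq:rec}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:scan}.}
Lemma~\ref{lem:cov} gives \eqref{eq:cov} and the equivalence of (a) and (b). The
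implication (c)$\Rightarrow$(d) is trivial.

(b)$\Rightarrow$(c). Suppose that $a\in A_i\setminus A_j$ and
$b\in A_j\setminus A_i$. Run the scan on a word with $w_i=a$ and $w_j=b$. At the
step that reads the first of these two positions, the expression in
\eqref{eq:compatible} equals $\pm2$, a contradiction. So $A$ is a Ferrers board.

Consider any stage of the scan, with unread positions $I$ and unread letters $N$.
We claim that the generating function of the hits and scores still to come is
$T_{I,N}/\prod_a[\mu_a]_q!$. This is clear if $I=\emptyset$. Otherwise, let the
scan choose $p$ and $\prec$. Summing \eqref{eq:compatible} over $i\in I-p$ shows
that the hypothesis of Lemma~\ref{lem:rec} holds. Reading $a$ at position $p$ gives
$\chi(a\in A_p)$ hits and the score $\sum_{c\succ a}\mu_c$. So the claim follows by
induction on $|I|$, on dividing \eqref{eq:rec} by $\prod_a[\mu_a]_q!$. At the
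initial stage it says that $F=H_A$.

(d)$\Rightarrow$(a). Fix a total order on $[n]$ in which every $B_j$ is a final
segment. Let $S'$ scan from right to left. At position $p$, let it use the order
that lists $B_p$ first and its complement afterwards, each in the fixed order. In
this order, $B_i\setminus B_p$ is a final segment when $B_i\supseteq B_p$, and
$B_p\setminus B_i$ is an initial segment when $B_i\subseteq B_p$. Hence $S'$ is
compatible with $B$. By the implications already proved, $(\hit_B,\st_{S'})$ has
generating function $H_B$ and gives equality in \eqref{eq:cov}. Both sides of
\eqref{eq:cov} depend only on the joint distribution, so $F=H_B$ implies (a). \qed

\end{document}
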